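\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Shintani domains with a bounded number of cones]
{Shintani domains with a bounded number of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in any number field of degree $n$, every finite-index group of totally positive units has a fundamental domain consisting of at most $(2n)^{5n}$ rational simplicial cones. For totally real fields we also prove that Colmez's special units can be chosen to generate a subgroup of index at most $n^{4n}$.
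\end{abstract}

\maketitle

% =========================================================

\section{Introduction}

Let $k$ be a number field of degree $n = r_1 + 2r_2 \geq 2$, regarded as a subset of $k_\R = \R^{r_1} \times \C^{r_2}$. The \emph{totally positive units} of $k$ are the units lying in
\[
X = (0,\infty)^{r_1} \times (\C \setminus \{0\})^{r_2}.
\]
They act on $X$ by multiplication. Throughout, $V$ is a subgroup of finite index in the group of totally positive units. It may contain roots of unity.

A \emph{cone} is a set of the form $\{t_1 \beta_1 + \dots + t_m \beta_m : t_j > 0\}$, where $1 \leq m \leq n$ and $\beta_1, \dots, \beta_m$ are linearly independent elements of $k$. Its \emph{faces} are the cones generated by the nonempty subsets of $\{\beta_1, \dots, \beta_m\}$. A \emph{Shintani domain} for $V$ is a finite disjoint union of cones in $X$ which meets each $V$-orbit in exactly one point.

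\subsection{}
Shintani proved that such a domain always exists, first for totally real fields \cite{Shi76} and then in general \cite{Shi81}. This theorem is the basis of his method for studying abelian $L$-functions. As Espinoza and Friedman point out \cite[Section 1]{EF20}, his papers do not estimate the number of cones. This leads to the following question.

\emph{How many cones does a Shintani domain need? In particular, can their number be bounded in terms of the degree of the field alone?}

Explicit domains are known in small degree. The quadratic case is classical. Totally real cubic fields were treated by Thomas and Vasquez \cite{TV80} (see also \cite{DF12}), and totally complex quartic fields by Capu\~nay, Espinoza and Friedman \cite{CEF24}.

In arbitrary degree, bounds have been obtained after relaxing the problem in one of two ways. The first is to shrink the group. For totally real $k$, Colmez \cite{Col88} found a domain with $(n-1)!$ cones of dimension $n$ for a subgroup of unspecified finite index. The second is to let the cones overlap and to count some of them negatively. Such \emph{signed} domains were constructed for totally real fields by Diaz y Diaz and Friedman \cite{DF14} and by Charollois, Dasgupta and Greenberg \cite{CDG15}, and for fields with one complex place by Espinoza \cite{Esp14}. Espinoza and Friedman \cite{EF20} obtained a signed domain with at most $3^{r_2}(n-1)!$ cones of dimension $n$ whenever $k$ has a real place. For totally complex fields their result holds outside a null set. Capu\~nay \cite{Cap24} gave an algorithm which converts a signed domain into a true one. To our knowledge, no bound depending only on $n$ was known for true domains in general, even for totally real fields.

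We answer the second question affirmatively, for fields of every signature. Moreover, the translates of our cones meet face to face. Let us call a partition of $X$ a \emph{Shintani fan} for $V$ if it consists of a family of $n$-dimensional cones together with all their faces, and $V$ permutes its members freely, with finitely many orbits. Choosing one cone from each orbit of a Shintani fan gives a Shintani domain.

\begin{thm}
\label{thm:main}
Let $k$ be a number field of degree $n \geq 2$, and let $V$ be a subgroup of finite index in its group of totally positive units. Then $V$ has a Shintani fan with at most $(2n)^{5n}$ orbits of cones, counting all dimensions. In particular, $V$ has a Shintani domain which consists of at most $(2n)^{5n}$ cones.
\end{thm}

The bound does not involve the discriminant, the regulator or the index of $V$. It has the same form $\exp(O(n \log n))$ as the bounds for signed domains quoted above. For fans, at least exponential growth in $n$ is unavoidable; see Section~\ref{sec:remarks}.

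\subsection{}
Suppose that $k$ is totally real. Independent totally positive units $\eps_1, \dots, \eps_{n-1}$ are called \emph{special} if
\begin{equation}
\label{eq:special}
\sgn \det \big(1, \ \eps_{\sigma(1)}, \ \eps_{\sigma(1)} \eps_{\sigma(2)}, \ \dots, \ \eps_{\sigma(1)} \cdots \eps_{\sigma(n-1)} \big) = \sgn \sigma
\end{equation}
for every permutation $\sigma$ of $\{1, \dots, n-1\}$. The columns of these determinants generate Colmez's cones. He proved that special units exist, and that these cones, with suitable boundary pieces, form a fundamental domain for the group which the units generate \cite{Col88}. His result comes with no bound on the index of that group. This was one of the reasons for introducing signed domains \cite[Section 1]{DF14}. Our second theorem supplies such a bound.

\begin{thm}
\label{thm:colmez}
If $k$ is totally real of degree $n \geq 2$, then $V$ contains special units which generate a subgroup of index at most $n^{4n}$ in $V$.
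\end{thm}

\subsection{}
Theorem~\ref{thm:main} rests on a criterion involving only the logarithmic lattice of $V$. Put $r = r_1 + r_2 - 1$, write the points of $k_\R$ as $x = (x_0, \dots, x_r)$, and define
\[
\ell(x) = \big( \log |x_1 / x_0|, \dots, \log |x_r / x_0| \big), \quad x \in X.
\]
By Dirichlet's unit theorem, $\Lam := \ell(V)$ is a lattice in $\R^r$. The kernel of $\ell$ on $V$ is the group of roots of unity in $V$, whose order we denote by $w$.

Let $\delta \geq 0$. We say that a real $r \times r$ matrix $(b_{pj})$ is \emph{$\delta$-dominant} if
\begin{equation}
\label{eq:dominant}
b_{pj} \leq -\delta \quad (p \neq j), \qquad \sum_{j=1}^{r} b_{pj} > \delta \quad (1 \leq p \leq r).
\end{equation}
A basis $b_1, \dots, b_r$ of a lattice is $\delta$-dominant if the matrix with these columns is.

\begin{thm}
\label{thm:criterion}
Let $L \supset \Lam$ be a lattice in $\R^r$ which has a $\delta$-dominant basis. If $k$ is totally real, put $N = 1$. Otherwise let $N \geq 3$ be a multiple of $w$ such that
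\begin{equation}
\label{eq:N}
\cos^2 (\pi / N) \geq e^{-\delta}.
\end{equation}
Then $V$ has a Shintani fan in which the number of orbits of $n$-dimensional cones is
\begin{equation}
\label{eq:count}
[L : \Lam] \, N^{r_2} \, (n-1)! \, / \, w.
\end{equation}
\end{thm}

Colmez also worked with units which are large at one place and small at the others, and he obtained them by passing to a sublattice of $\Lam$. In Theorem~\ref{thm:criterion} the lattice is enlarged instead. The new lattice points do not come from units, but this is harmless, since the generators of a cone need only lie in $k$. The cost is the index $[L : \Lam]$. We shall prove that every lattice in $\R^r$ has both a superlattice and a sublattice of index $\exp(O(r \log 2r))$ with a dominant basis (Theorem~\ref{thm:lattice}). The superlattice gives Theorem~\ref{thm:main}, and the sublattice gives Theorem~\ref{thm:colmez}.

% =========================================================

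\section{Examples}

Before turning to the proofs, we apply Theorem~\ref{thm:criterion} to the fields of unit rank one, where it gives small explicit numbers. We also record what Theorem~\ref{thm:main} says about zeta functions.

If $r = 1$ then $\Lam = b\Z$ with $b > 0$, and the basis $b$ is $\delta$-dominant for all $0 \leq \delta < b$. So we may take $L = \Lam$ and replace \eqref{eq:N} by $\cos^2(\pi/N) > e^{-b}$. In the first three examples $V$ is the full group of totally positive units. We write $R_k$ for the regulator, which exceeds $0.2$ for every number field by a theorem of Friedman \cite{Fri89}.

\subsection{}
For a real quadratic field the number \eqref{eq:count} is $1$. This corresponds to the classical domain formed by the cone on $1$ and $\eps$ and the ray through $1$, where $\eps$ generates $V$.

\subsection{}
For a cubic field with one complex place we have $w = 1$ and $b = \frac32 R_k > 0.3$. Since $\cos^2(\pi/6) > e^{-0.3}$, we can take $N = 6$, which gives $12$ orbits of three-dimensional cones. If $R_k \geq 1$ then $N = 3$ is allowed, and there are $6$ orbits.

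\subsection{}
Next we consider the fields for which a different construction was given in \cite{CEF24}.

\begin{corollary}
The unit group of a totally complex quartic field has a Shintani fan with at most $192$ orbits of four-dimensional cones.
\end{corollary}

\begin{proof}
Here $b = R_k$ and $w \in \{2, 4, 6, 8, 10, 12\}$. Since $\cos^2(\pi/8) > e^{-0.2}$, we may take for $N$ the least multiple of $w$ with $N \geq 8$. In each of the six cases $6N^2/w \leq 192$.
\end{proof}

\subsection{}
Since $V$ is arbitrary in Theorem~\ref{thm:main}, the number of cones can also be bounded independently of a conductor.

\begin{corollary}
Let $\mathfrak{a}, \mathfrak{f}$ be coprime nonzero integral ideals of $k$, and let $\zeta(s, \mathfrak{a})$ be the zeta function of the narrow ray class of $\mathfrak{a}$ modulo $\mathfrak{f}$. There are cones $C_1, \dots, C_m$, with $m \leq (2n)^{5n}$, such that
\[
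\zeta(s, \mathfrak{a}) = \Nm(\mathfrak{a})^{-s} \sum_{j=1}^{m} \ \sum_{x \in C_j \cap (1 + \mathfrak{a}^{-1} \mathfrak{f})} \Nm(x)^{-s}, \quad \re s > 1.
\]
\end{corollary}

\begin{proof}
The integral ideals in the class are the ideals $x \mathfrak{a}$ with $x \in X \cap (1 + \mathfrak{a}^{-1} \mathfrak{f})$. Such an ideal determines $x$ up to the group $V$ of totally positive units congruent to $1$ modulo $\mathfrak{f}$. Apply Theorem~\ref{thm:main} to this group.
\end{proof}

% =========================================================

\section{Preliminaries}

Here we reduce the construction of a Shintani fan to a question about the signs of certain determinants.

\subsection{Notation}
All lattices have full rank, and $|\cdot|$ is the Euclidean norm. For a lattice $L$ we denote by $\det L$ its covolume, by $L^*$ its dual, and by $\lam_1(L)$ the length of a shortest nonzero vector.

The places of $k$ are indexed by $p = 0, \dots, r$, and $P$ is the set of indices of the complex places. In determinants, a point $x \in k_\R$ stands for the column with entries $\re x_0, \dots, \re x_r$, followed by $\im x_p$ $(p \in P)$ in increasing order of $p$. Multiplication by $x \in X$ is a linear map of $k_\R$ with determinant
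\[
\Nm(x) = \prod_{p \notin P} x_p \prod_{p \in P} |x_p|^2 > 0.
\]
We let $X^1 \subset X$ be the subgroup of elements of norm one, and $\rho(x) = \Nm(x)^{-1/n} x$ be the radial projection of $X$ onto $X^1$.

\subsection{Logarithmic coordinates}
Write the points of $\R^{n-1} = \R^r \times \R^P$ as $z = (u, \theta)$. With the conventions $u_0 = 0$, and $\theta_p = 0$ for $p \notin P$, define
\[
e(z) = \big( \exp(u_p + i \theta_p) \big)_{0 \leq p \leq r}, \qquad E(z) = \rho(e(z)).
\]
Then $E : \R^{n-1} \to X^1$ is a covering homomorphism with kernel $K = \{0\} \times 2\pi \Z^P$, and $\ell(E(u, \theta)) = u$. The group
\[
\Gamma := E^{-1}(V)
\]
is a lattice in $\R^{n-1}$, and $\Gamma / K \cong V$. The projection of $\Gamma$ to $\R^r$ is $\Lam$. The kernel $\Gamma_0$ of this projection is the preimage of the roots of unity in $V$, so
\begin{equation}
\label{eq:gamma0}
K \subset \Gamma_0 \subset w^{-1} K, \qquad [\Gamma_0 : K] = w.
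\end{equation}

\subsection{Periodic triangulations}
Our triangulations are locally finite and consist of straight simplices. Let $b_1, \dots, b_r$ be a basis of a lattice $L \subset \R^r$. The simplices with vertices
\[
u, \quad u + b_{\sigma(1)}, \quad \dots, \quad u + b_{\sigma(1)} + \dots + b_{\sigma(r)},
\]
where $u \in L$ and $\sigma$ is a permutation, will be called \emph{standard}. They form the Freudenthal--Kuhn triangulation of $\R^r$, and they fall into $r!$ orbits under $L$.

We add the angular coordinates one at a time, by a version of the staircase construction of Espinoza and Friedman \cite[Section 2.1]{EF20}.

\begin{prop}
\label{prop:triang}
Let $\alpha : \R^r \to \R^P$ be linear, let $h > 0$, and put
\begin{equation}
\label{eq:gammaprime}
\Gamma' = \{ (u, \alpha(u) + hm) : u \in L, \ m \in \Z^P \}.
\end{equation}
There is a $\Gamma'$-invariant triangulation of $\R^r \times \R^P$, with vertex set $\Gamma'$ and with $(r + |P|)!$ orbits of maximal simplices, in which every maximal simplex $S$ has the following properties:
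\begin{enumerate}
\item[(i)] the vertex set of $S$ projects onto the vertex set of a standard simplex;
\item[(ii)] for each $p \in P$, the values of $\theta_p$ on $S$ form an interval of length $h$;
\item[(iii)] for each $p \in P$, there are two vertices of $S$ whose difference $(u, \theta)$ satisfies $u = 0$, $\theta_p = h$, and $\theta_q = 0$ for all $q < p$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|P|$. If $P$ is empty, take the standard simplices. Otherwise let $v$ be the vector with last coordinate $h$ and all other coordinates zero. Let $\T_0$ be the triangulation which the inductive hypothesis provides when the last coordinate is omitted. The points of $\Gamma'$ above each vertex of $\T_0$ form a coset of $\Z v$.

Order $\Gamma'$ by the last coordinate, breaking ties lexicographically. This total order $\preceq$ is translation invariant. Declare a finite set $F \subset \Gamma'$ to be a simplex if it projects onto the vertex set of a simplex of $\T_0$, and
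\[
\max F \preceq \min F + v.
\]
This family is $\Gamma'$-invariant and is closed under passing to nonempty subsets.

Fix a $d$-dimensional simplex $\tau$ of $\T_0$, and list the points of $\Gamma'$ above its vertices in increasing order as $z_j$ $(j \in \Z)$. Each order interval $[z_j, z_j + v)$ contains exactly one point above each vertex of $\tau$. Hence $z_{j+d+1} = z_j + v$, and the members of our family which project onto the vertex set of $\tau$ are exactly
\[
F_j = \{z_j, \dots, z_{j+d}\}, \qquad F'_j = \{z_j, \dots, z_{j+d+1}\} \qquad (j \in \Z).
\]
The convex hull of $F_j$ is the graph of an affine function $g_j$ on $\tau$. The difference $g_{j+1} - g_j$ is $h$ times a barycentric coordinate on $\tau$, and $g_{j+d+1} = g_j + h$. The convex hull of $F'_j$ is the $(d+1)$-dimensional simplex between the graphs of $g_j$ and $g_{j+1}$. So the relative interiors of all these simplices partition the cylinder over the relative interior of $\tau$. As $\tau$ varies, we obtain a triangulation.

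Above a maximal simplex $\tau$ there are $d + 1 = r + |P|$ maximal simplices modulo $\Z v$, which gives the number of orbits. Property (i), and properties (ii) and (iii) for the old coordinates, are inherited from $\tau$. For the last coordinate, (ii) and (iii) follow from $z_{j+d+1} - z_j = v$.
\end{proof}

\subsection{From triangulations to fans}
We call a simplex in $\R^{n-1}$ with vertices $z_1, \dots, z_n$ \emph{positive} if
\begin{equation}
\label{eq:positive}
\det \big( e(z_1), \dots, e(z_n) \big) \cdot
\det \begin{pmatrix} 1 & \cdots & 1 \\ z_1 & \cdots & z_n \end{pmatrix} > 0.
\end{equation}
This condition does not depend on the order of the vertices, and it is unchanged if $e$ is replaced by $E$. It is also invariant under translations. Indeed, translation by $z$ multiplies the first determinant by $\Nm(e(z)) > 0$ and does not change the second.

The next proposition is proved by the method of topological degree, which was applied to Shintani cones in \cite{DF14} and developed further in \cite{Esp14, EF20}.

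\begin{prop}
\label{prop:fan}
Let $\T$ be a $\Gamma$-invariant triangulation of $\R^{n-1}$. Suppose that every maximal simplex is positive, and that on it each $\theta_p$ varies in an interval of length less than $\pi$. Then $V$ has a Shintani fan whose orbits of $n$-dimensional cones are in bijection with the $\Gamma$-orbits of maximal simplices of $\T$.
\end{prop}

\begin{proof}
For a maximal simplex $S$, let $\phi_p$ be the midpoint of the range of $\theta_p$ on $S$, so that $\phi_p = 0$ for $p \notin P$. The set
\[
H_S = \{ x \in k_\R : \re (e^{-i\phi_p} x_p) > 0, \ 0 \leq p \leq r \}
\]
is open and convex, and $E(S) \subset H_S \subset X$.

Take one vertex $z$ from each $\Gamma$-orbit, and choose $\beta(z) \in k$ close to $E(z)$. Extend $\beta$ to all vertices by the rule $\beta(z + \gamma) = E(\gamma) \beta(z)$, $\gamma \in \Gamma$. Its values remain in $k$. Since $k$ is dense in $k_\R$ and there are finitely many orbits of simplices, we can arrange that for every maximal simplex $S$, with vertices $z_1, \dots, z_n$,
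\begin{equation}
\label{eq:beta}
\begin{gathered}
\beta(z_1), \dots, \beta(z_n) \in H_S, \\
\det \big( \beta(z_1), \dots, \beta(z_n) \big) \cdot
\det \begin{pmatrix} 1 & \cdots & 1 \\ z_1 & \cdots & z_n \end{pmatrix} > 0.
\end{gathered}
\end{equation}

Let $f : \R^{n-1} \to k_\R$ be affine on each simplex and equal to $\beta$ on the vertices. For $0 \leq t \leq 1$, the map $f_t = (1-t)E + tf$ sends $S$ into $H_S \subset X$, and it satisfies $f_t(z + \gamma) = E(\gamma) f_t(z)$. Hence $\rho \circ f_t$ induces a homotopy of maps between two tori,
\[
F_t : \R^{n-1} / \Gamma \to X^1 / V.
\]

Orient $X^1$ by means of the radial direction. Then for a smooth map $g$ from an open subset of $\R^{n-1}$ to $X$, the Jacobian of $\rho \circ g$ has the sign of
\begin{equation}
\label{eq:jac}
\det (g, \partial_1 g, \dots, \partial_{n-1} g).
\end{equation}
This orientation is preserved by $V$. For $g = e$ the determinant \eqref{eq:jac} equals $1$ at the origin. So the diffeomorphism $F_0$ has degree one, and therefore so has $F_1$.

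On a maximal simplex $S$ we have $f(z) = T_S(1, z)$, where $T_S$ is linear and $\det T_S > 0$ by \eqref{eq:beta}. It follows that $\rho \circ f$ is injective on $S$. Its Jacobian is positive in the interior of $S$, since there \eqref{eq:jac} equals $\det T_S$ for $g = f$. A compact subset of $X^1$ meets each $V$-orbit in a finite set, so $F_1$ has finite fibres.

We claim that the local degree of $F_1$ at every point $x$ is at least one. Take a small closed ball $B$ around $x$ which contains no other point of the fibre of $y = F_1(x)$. Let $Z$ be the image under $F_1$ of all the non-maximal simplices; this is a null set. The local degree is the signed number of preimages in $B$ of any point $y' \notin Z$ sufficiently close to $y$, and all the signs are $+1$. Every neighbourhood of $x$ meets the interior of a maximal simplex, so its image has nonempty interior. Hence $y'$ can be chosen in $F_1(B)$, which proves the claim.

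The local degrees at the points of any fibre add up to $\deg F_1 = 1$. So each fibre is a single point, that is, $F_1$ is a bijection. The group $\Gamma / K \cong V$ acts freely on both $\R^{n-1} / K$ and $X^1$, and it follows that the equivariant map $\R^{n-1} / K \to X^1$ induced by $\rho \circ f$ is a bijection too.

For a simplex $\tau$ of $\T$, of any dimension, let $C(\tau)$ be the cone generated by the values of $\beta$ at its vertices. This cone is the union of the rays through the points $f(z)$ with $z$ in the relative interior of $\tau$. Thus the cones $C(\tau)$, with $\tau$ taken modulo $K$, partition $X$. Faces of cones correspond to faces of simplices, and $C(\tau + \gamma) = E(\gamma) C(\tau)$. Since $\Gamma$ permutes the simplices freely, these cones form the required fan.
\end{proof}

% =========================================================

\section{Proof of the criterion}

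\subsection{}
A $0$-dominant matrix has positive determinant. Indeed, such a matrix is strictly diagonally dominant, hence nonsingular, and the $0$-dominant matrices form a convex set containing the identity. The following lemma shows that this sign survives exponentiation, however unequal the sizes of the entries are.

\begin{lem}
\label{lem:sign}
Let $b_1, \dots, b_r$ be a $\delta$-dominant basis and $\sigma$ a permutation. Put $u^j = b_{\sigma(1)} + \dots + b_{\sigma(j)}$ for $0 \leq j \leq r$, and set $u^j_0 = 0$. If $e^{-\delta/2} \leq c_{pj} \leq 1$ for all $p, j$, then
\[
\sgn \det \big( c_{pj} \exp u^j_p \big)_{0 \leq p, j \leq r} = \sgn \sigma.
\]
\end{lem}

\begin{proof}
Divide the $j$-th column by $c_{0j}$. The entries become $\exp v^j_p$, where $v^j_0 = 0$ and $|v^j_p - u^j_p| \leq \delta/2$. Replace each column with $j \geq 1$ by its difference with the preceding one. The top row is now $(1, 0, \dots, 0)$, so we are left with the determinant of the matrix
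\[
g_{pj} = \exp v^j_p - \exp v^{j-1}_p, \quad 1 \leq p, j \leq r.
\]
If $p \neq \sigma(j)$, then $v^j_p - v^{j-1}_p \leq b_{p \sigma(j)} + \delta \leq 0$, and so $g_{pj} \leq 0$. The sum of the $p$-th row is $\exp v^r_p - \exp v^0_p$. It is positive because
\[
v^r_p - v^0_p \geq \sum_{j=1}^{r} b_{pj} - \delta > 0.
\]
Hence moving the $j$-th column to position $\sigma(j)$, for every $j$, produces a $0$-dominant matrix.
\end{proof}

\subsection{}
We now bring in the complex places. Two adjacent vertices of a regular polygon have the same projection on the normal to the side joining them. This fact will make the determinants in \eqref{eq:positive} block triangular.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lifting a basis of $\Lam$ to $\Gamma$, we obtain a linear map $\alpha : \R^r \to \R^P$ such that $(u, \alpha(u)) \in \Gamma$ for all $u \in \Lam$. Let $h = 2\pi/N$, and define $\Gamma'$ by \eqref{eq:gammaprime}. Since $w$ divides $N$, it follows from \eqref{eq:gamma0} that
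\[
\Gamma \subset \Gamma', \qquad [\Gamma' : \Gamma] = [L : \Lam] \, N^{r_2} / w.
\]
Let $\T$ be the triangulation of Proposition~\ref{prop:triang}, built from the $\delta$-dominant basis of $L$. The number of $\Gamma$-orbits of its maximal simplices is \eqref{eq:count}. If $P$ is nonempty then $h < \pi$. So by Proposition~\ref{prop:fan}, it remains to show that each maximal simplex $S$ is positive.

After a translation we may assume that $S$ projects onto the simplex with vertices $u^0, \dots, u^r$ as in Lemma~\ref{lem:sign}, and that $|\theta_p| \leq h/2$ on $S$ for all $p \in P$. Choose a vertex $y_j = (u^j, \theta^j)$ of $S$ above each $u^j$. For $p \in P$, let $a_p, a'_p$ be vertices of $S$ such that $a'_p - a_p$ is as in (iii).

In each of the two matrices in \eqref{eq:positive}, form the following $n$ linear combinations of the columns. First take the columns belonging to $y_0, \dots, y_r$. Then, for each $p \in P$, take the column of $a'_p$ minus the column of $a_p$. This multiplies both matrices on the right by the same square matrix, so it multiplies the product in \eqref{eq:positive} by a square. It is therefore enough to show that the two new determinants have a positive product.

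The second matrix becomes
\[
\begin{pmatrix} A_0 & 0 \\ * & B_0 \end{pmatrix},
\]
where $A_0$ has the columns $(1, u^j)$, and $B_0$ is lower triangular with all diagonal entries equal to $h$. Its determinant has the sign of $\det (b_{\sigma(1)}, \dots, b_{\sigma(r)})$, which is $\sgn \sigma$.

For the first matrix, consider $e(a'_p) - e(a_p)$. The two vertices have the same component $u$, so each of their angular coordinates differs by a multiple of $h$. These coordinates lie in $[-h/2, h/2]$. Hence at each place the two angles are either equal, or are $h/2$ and $-h/2$. In both cases their cosines agree, so all the real parts of $e(a'_p) - e(a_p)$ vanish. By (iii), its imaginary part vanishes at the places $q < p$, and equals $2 \sin(h/2) \exp u_p > 0$ at the place $p$. Thus the first matrix becomes
\[
\begin{pmatrix} A & 0 \\ * & B \end{pmatrix}, \qquad
A = \big( \cos \theta^j_p \, \exp u^j_p \big)_{0 \leq p, j \leq r},
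\]
where $B$ is lower triangular with positive diagonal. We have $\cos \theta^j_p = 1$ at the real places, and $\cos \theta^j_p \geq \cos(\pi/N) \geq e^{-\delta/2}$ at the complex ones. By Lemma~\ref{lem:sign}, this determinant also has the sign $\sgn \sigma$. Hence $S$ is positive.
\end{proof}

% =========================================================

\section{Proof of main results}

\subsection{}
To apply the criterion we need a statement about arbitrary lattices.

\begin{thm}
\label{thm:lattice}
Let $\Lam$ be any lattice in $\R^r$, $r \geq 1$.
\begin{enumerate}
\item[(i)] Some sublattice of $\Lam$ of index at most $(2r^{7/2})^r$ has a $0$-dominant basis.
\item[(ii)] Some lattice $L \supset \Lam$ with $[L : \Lam] \leq 5 (6r^{7/2})^r$ has a $\delta$-dominant basis, where $\delta = \lam_1(\Lam) / (25 r^{9/2})$.
\end{enumerate}
\end{thm}

Let us first see how it implies the two theorems on units. Fields with complex places require a lower bound for $\delta$. We obtain it from Dimitrov's theorem \cite{Dim19} (see also \cite[Chapter 4]{MS21}): \emph{a nonzero algebraic integer of degree at most $n$ which is not a root of unity has a conjugate of modulus at least $2^{1/(4n)}$.}

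\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $r \geq 1$, and let $\eps \in V$ have infinite order. By Dimitrov's theorem, applied to $\eps$ and $\eps^{-1}$, two of the numbers $\log |\eps_p|$ differ by at least $(\log 2)/(2n)$. One of them then differs from $\log |\eps_0|$ by at least $(\log 2)/(4n)$. So $\Lam = \ell(V)$ satisfies $\lam_1(\Lam) > 1/(6n)$. Theorem~\ref{thm:lattice}(ii) now gives a lattice $L \supset \Lam$ which has a $\delta$-dominant basis, with
\[
\delta = \frac{1}{150 n^6}, \qquad [L : \Lam] \leq 5 (6n^4)^r.
\]
If $r = 0$, the same holds trivially for $L = \Lam = \{0\}$ and the empty basis.

If $k$ is not totally real, let $N$ be the least multiple of $w$ with $N \geq 40n^3$. Then \eqref{eq:N} holds, since
\[
-\log \cos^2(\pi/N) \leq \tan^2(\pi/N) \leq (3.2/N)^2 < \delta.
\]
Euler's function satisfies $\sqrt{w/2} \leq \varphi(w) \leq n$. Hence $w \leq 2n^2$, and $N \leq 41n^3 \leq 21n^4$.

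We apply Theorem~\ref{thm:criterion}. An $n$-dimensional cone has fewer than $2^n$ faces, while $r + r_2 = n-1$ and $(n-1)! \leq (n/2)^{n-1}$. So the total number of orbits of cones is at most
\[
2^n \cdot 5 \, (21n^4)^{n-1} (n/2)^{n-1} = 10 \, (21 n^5)^{n-1} \leq (2n)^{5n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colmez}]
Here $r = n-1$, and $\ell : V \to \Lam$ is an isomorphism. Let $b_1, \dots, b_r$ be the basis given by Theorem~\ref{thm:lattice}(i), and let $\eps_j \in V$ be the unit with $\ell(\eps_j) = b_j$. These units generate a subgroup of index at most $(2r^{7/2})^r \leq n^{4n}$. The product $\eps_{\sigma(1)} \cdots \eps_{\sigma(j)}$ is a positive multiple of the vector $(\exp u^j_p)_{0 \leq p \leq r}$. So \eqref{eq:special} follows from Lemma~\ref{lem:sign}, with $\delta = 0$ and all $c_{pj} = 1$.
\end{proof}

\subsection{}
We turn to Theorem~\ref{thm:lattice}. Multiplying the rows of a matrix by positive numbers preserves $0$-dominance, so we are free to rescale the coordinate axes. We shall use the successive minima of the lattice as scale factors, and the next lemma decides which minimum goes with which axis.

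No novelty is claimed for this lemma. Row orderings with related properties arise in the study of Gaussian elimination, see Shah and Urschel \cite{SU26}, and the expectation in the proof is the standard estimate for volume sampling, see e.g.\ \cite{AB13}. For $x \in \R^r$ and $I \subset \{1, \dots, r\}$, we write $x_I = (x_p)_{p \in I}$.

\begin{lem}
\label{lem:chain}
Let $W_1 \subset \dots \subset W_r = \R^r$ be linear subspaces with $\dim W_j = j$. There are sets $I_1 \subset \dots \subset I_r = \{1, \dots, r\}$, with $|I_j| = j$, such that
\[
|x| \leq r^{3/2} \, |x_{I_j}|, \quad x \in W_j, \quad 1 \leq j \leq r.
\]
\end{lem}

\begin{proof}
Let $Q_j$ be an $r \times j$ matrix whose columns are an orthonormal basis of $W_j$, and let $Q_j[I]$ be its submatrix with rows in $I$. By the Cauchy--Binet formula, the numbers $(\det Q_j[I])^2$ form a probability distribution on the sets $I$ of size $j$. It is called the determinantal measure of $W_j$.

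A theorem of Lyons \cite[Theorem 6.2]{Lyo03} states that \emph{if $W \subset W'$, then the determinantal measure of $W$ is stochastically dominated by that of $W'$}. Equivalently, by Strassen's theorem, the two random sets can be coupled so that the first is contained in the second. Joining these couplings into a Markov chain, we get a random chain $I_1 \subset \dots \subset I_r$ in which $I_j$ is distributed according to the determinantal measure of $W_j$.

Let $\|\cdot\|_F$ be the Frobenius norm. If $Q_j[I]$ is invertible, then by Cramer's rule $(\det Q_j[I])^2 \, \|Q_j[I]^{-1}\|_F^2$ is the sum of the squares of its minors of order $j-1$. Each minor of $Q_j$ of this order occurs for $r-j+1$ sets $I$. The squares of all these minors add up to $j$, by the Cauchy--Binet formula applied to $Q_j$ with one column removed. Therefore
\[
\mathbb{E} \sum_{j=1}^{r} \|Q_j[I_j]^{-1}\|_F^2 \leq \sum_{j=1}^{r} j(r-j+1) \leq r^3.
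\]
Fix a chain for which the sum on the left is at most $r^3$. If $x = Q_j c \in W_j$, then $|x| = |c| = |Q_j[I_j]^{-1} x_{I_j}| \leq r^{3/2} |x_{I_j}|$.
\end{proof}

\subsection{}
Rescaling the axes by the successive minima is a device that goes back to Davenport \cite{Dav37}. For good diagonal rescalings obtained by topological methods, see Shapira and Weiss \cite{SW16}. The version below combines a polynomial bound with control of the scale factors, which we need in order to estimate $\delta$.

We use Banaszczyk's transference theorem \cite{Ban93}: \emph{if $L$ is a lattice in $\R^r$, then every point of $\R^r$ is within distance $r / (2\lam_1(L))$ of $L^*$.}

\begin{lem}
\label{lem:scale}
For every lattice $\Lam \subset \R^r$ there is a diagonal matrix $D$, with diagonal entries at least $\lam_1(\Lam)$, such that $\det (D^{-1} \Lam) \leq 1$ and every point of $\R^r$ is within distance $r^{5/2}/2$ of $(D^{-1} \Lam)^*$.
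\end{lem}

\begin{proof}
Put $W_0 = \{0\}$. For $j = 1, \dots, r$, choose a shortest vector $v_j$ in $\Lam \setminus W_{j-1}$, and put $\lam_j = |v_j|$ and $W_j = W_{j-1} + \R v_j$. Then $\lam_1(\Lam) = \lam_1 \leq \dots \leq \lam_r$. Take the sets $I_j$ from Lemma~\ref{lem:chain}, with $I_0$ empty. Let $D$ have the entry $\lam_j$ at the unique index in $I_j \setminus I_{j-1}$. By Hadamard's inequality, $\det \Lam \leq \lam_1 \cdots \lam_r = \det D$.

A nonzero $v \in \Lam$ lies in $W_j \setminus W_{j-1}$ for some $j$, and then $|v| \geq \lam_j$. The entries of $D$ with indices in $I_j$ are at most $\lam_j$. Hence
\[
|D^{-1} v| \geq |v_{I_j}| / \lam_j \geq r^{-3/2} |v| / \lam_j \geq r^{-3/2}.
\]
So $\lam_1(D^{-1}\Lam) \geq r^{-3/2}$, and the transference theorem gives the last assertion.
\end{proof}

\subsection{}
It remains to approximate one fixed dominant matrix, or its inverse, by lattice vectors.

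\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $J$ be the $r \times r$ matrix with all entries equal to $1$, and put
\[
M_0 = \Id - \frac{1}{2r} J, \qquad \text{so that} \qquad M_0^{-1} = \Id + \frac{1}{r} J.
\]
The off-diagonal entries of $M_0$ equal $-1/(2r)$, and its row sums equal $1/2$.

(i) Let $D$ be given by Lemma~\ref{lem:scale} applied to $\Lam^*$. Then $\det(D\Lam) \geq 1$, and every point is within distance $r^{5/2}/2$ of $D\Lam$. Put $R = 2r^{7/2}$, and replace each column of $R M_0$ by a nearest point of $D\Lam$. The resulting matrix is $R(M_0 + Z)$, where the columns of $Z$ have length at most $1/(4r)$.

The matrix $M_0 + Z$ has negative off-diagonal entries, and its row sums are at least $1/4$. So the columns of $R D^{-1} (M_0 + Z)$ form a $0$-dominant basis of a sublattice of $\Lam$. The columns of $M_0 + Z$ have length at most $\sqrt{1 - 3/(4r)} + 1/(4r) < 1$. By Hadamard's inequality, the index of this sublattice is
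\[
R^r \det(M_0 + Z) / \det(D\Lam) \leq R^r.
\]

(ii) Now let $D$ be given by Lemma~\ref{lem:scale} applied to $\Lam$ itself. Put $R = 6r^{7/2}$, and replace each row of $R M_0^{-1}$ by a nearest point of $(D^{-1}\Lam)^*$. We obtain a matrix
\[
Y = R (M_0^{-1} + Z), \qquad Y D^{-1} \Lam \subset \Z^r,
\]
where the rows of $Z$ have length at most $1/(12r)$.

The matrix $M_0^{-1}$ is symmetric with eigenvalues at least $1$, and $Z$ has operator norm at most $1/12$. Hence $M := (M_0^{-1} + Z)^{-1}$ exists and has operator norm at most $2$. We have $M - M_0 = -M_0 Z M$, and the absolute values of the entries in a row of $M_0$ add up to less than $3/2$. So each row of $M - M_0$ has length at most
\[
\frac32 \cdot \frac{1}{12r} \cdot 2 = \frac{1}{4r}.
\]
It follows that the off-diagonal entries of $M$ are at most $-1/(4r)$, and that its row sums are at least $1/4$.

Let $L$ be the lattice generated by the columns of $D Y^{-1} = R^{-1} D M$. It contains $\Lam$. The diagonal entries of $D$ are at least $\lam_1(\Lam)$, and
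\[
\frac{\lam_1(\Lam)}{4rR} = \frac{\lam_1(\Lam)}{24 r^{9/2}} > \delta,
\]
so this basis is $\delta$-dominant. Finally, the rows of $M_0^{-1} + Z$ have length at most $\sqrt{1 + 3/r} + 1/(12r) \leq 1 + 19/(12r)$. Another use of Hadamard's inequality gives
\[
[L : \Lam] = |\det Y| \, \det (D^{-1} \Lam) \leq e^{19/12} R^r < 5 R^r. \qedhere
\]
\end{proof}

% =========================================================

\section{Remarks}
\label{sec:remarks}

\subsection{}
The proof describes the fan in terms of finitely many choices. Given generators of $V$, one finds the successive minima of $\Lam$, an ordering of the coordinates as in Lemma~\ref{lem:chain}, and $r$ nearest lattice points. These determine $L$, and Proposition~\ref{prop:triang} then lists the simplices. The generators of the cones are any elements $\beta(z) \in k$ satisfying the finitely many strict inequalities \eqref{eq:beta}. We make no claim about the heights of these generators.

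The boundary of the domain needs no separate treatment: one takes a cone from each orbit of faces. The choice of boundary faces was the obstacle to including totally complex fields in \cite{EF20}. It does not arise here, because our cones form a fan.

\subsection{}
The dependence on $n$ in Theorem~\ref{thm:main} cannot be made subexponential.

\begin{prop}
Every Shintani fan in a field of degree $n \geq 2$ has at least $(n-1)^{n-2}/(n-2)! = e^{n - o(n)}$ orbits of $n$-dimensional cones.
\end{prop}

\begin{proof}
The closure of a cone of the fan meets $X^1$ in a compact curved simplex. Since $V$ is discrete and there are finitely many orbits, these simplices form a locally finite triangulation of $X^1$. Lifting it by $E$ gives a $\Gamma$-invariant triangulation of $\R^{n-1}$ by curved simplices, with the same number of orbits. Avvakumov and Karasev \cite{AK25} proved that every $\Z^m$-invariant triangulation of $\R^m$, curved simplices being allowed, has at least $m^{m-1}/(m-1)!$ orbits of $m$-dimensional simplices. Take $m = n-1$.
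\end{proof}

Thus, for every $k$ and $V$, the size of a smallest Shintani fan lies between $e^{n - o(n)}$ and $(2n)^{5n}$. We have not determined its order of growth within this range. We also do not know whether the index in Theorem~\ref{thm:colmez} can always be taken to be one.

% =========================================================

\end{document}
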